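\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\wL}{\widehat{L}}

\begin{document}

\title[The complexity of the fixed point property]{The complexity of the fixed point property for truncated lattices and finite spaces of height two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deciding the fixed point property is coNP-complete for finite posets of height two and for truncated lattices. Moreover, in each connected weak homotopy type, either all finite $T_0$ spaces have the fixed point property or deciding it is coNP-complete.
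\end{abstract}

\maketitle

\section{Introduction}

A topological space has the fixed point property (FPP) if each of its continuous self-maps has a fixed point. For a finite $T_0$ space this is a combinatorial condition. Such a space is the same thing as a finite poset, and its continuous self-maps are the order-preserving ones. The FPP can therefore be decided by inspecting finitely many maps. A central problem in the fixed point theory of ordered sets is to replace this inspection by a usable criterion.

Two criteria are classical. Rival~\cite{Riv} proved that a finite poset of height at most one has the FPP exactly when its Hasse diagram is a tree. Here the height is the number of elements of a longest chain minus one. Baclawski and Bj\"orner~\cite{BB} brought in the Lefschetz fixed point theorem, which shows that every rationally acyclic finite poset has the FPP. They applied it in particular to \emph{truncated lattices}, that is, to posets obtained from a finite lattice by deleting its minimum and its maximum. They also showed that acyclicity is not necessary, by exhibiting a poset with the FPP which is weak homotopy equivalent to $S^2$. Later, Barmak~\cite{Bar} proved that every connected compact CW-complex is weak homotopy equivalent to a finite space with the FPP.

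For arbitrary finite posets no efficient criterion is expected. Duffus and Goddard~\cite{DG} showed in 1996 that deciding the FPP is coNP-complete, already in height five. This leaves a gap between their theorem and Rival's. It also leaves open the case of truncated lattices, which includes the fixed simplex property of simplicial complexes and the fixed clique property of graphs. We refer to Schr\"oder's survey~\cite{Sch1} and book~\cite{Sch2} for these properties and for the problem of determining the complexity of the FPP in special classes. As far as we know, both cases have remained open.

Our first result, Theorem~\ref{thm:height}, settles them together. Deciding the FPP is coNP-complete for face posets of two-dimensional flag complexes which are homotopy equivalent to $S^2$. These posets are truncated lattices of height two. Thus, unless $\mathrm{P}=\mathrm{NP}$, height one is the last height with an efficient criterion.

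One could still hope for an efficient criterion among the spaces of some other prescribed weak homotopy type. Our second result, Theorem~\ref{thm:dichotomy}, shows that this happens only when there is nothing to decide. If a connected weak homotopy type contains one finite $T_0$ space without the FPP, then the problem is coNP-complete for the truncated lattices of that type.

Both proofs rest on the Lefschetz theorem. A map without fixed points has to act nontrivially on homology. We arrange that this forces it to carry a certain subcomplex isomorphically onto a copy of it. We then attach contractible pieces in such a way that the map extends only if a given graph is $3$-colorable. The pieces are a variant of the familiar encoding of homomorphism problems as retraction problems, see~\cite{FH, FV}. The idea of representing homology by coarse cycles, joined by mapping cylinders to a very fine subdivision, is due to Barmak~\cite{Bar}. We need a version of it which is compatible with a given self-map and which also works simplicially in degree one.

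We proceed as follows. Section~\ref{sec:basics} translates the problem into the language of simplicial maps. In Section~\ref{sec:encoding} we explain how to store graphs in a complex without changing its homotopy type, and in Section~\ref{sec:height} we use this to treat height two. Section~\ref{sec:anchors} constructs a model of an arbitrary homotopy type whose self-maps can be controlled. The dichotomy is proved in Section~\ref{sec:dichotomy}.

\section{Finite spaces and fixed simplices}
\label{sec:basics}

All posets, graphs and simplicial complexes are finite and nonempty. Graphs have no loops or multiple edges, and a graph homomorphism sends edges to edges. Thus a graph $G$ is $3$-colorable if and only if there is a homomorphism $G\to K_3$. Deciding this is NP-complete~\cite{GJS}. For vertices $x,y$ of a complex $L$, we write $d_L(x,y)$ for their distance in the $1$-skeleton. A complex is \emph{flag} if every set of pairwise adjacent vertices is a simplex. Homology has rational coefficients.

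The order complex $\K(X)$ of a poset $X$ has the nonempty chains of $X$ as its simplices. The face poset $\X(K)$ of a complex $K$ consists of the nonempty simplices of $K$, ordered by inclusion. It is a truncated lattice of height $\dim K$. By McCord's theorem~\cite{McC}, $X$ is weak homotopy equivalent to $\K(X)$, and $\X(K)$ is weak homotopy equivalent to $K$. Both constructions are functors, and their composition $\sd=\K\circ\X$ is barycentric subdivision.

A \emph{fixed simplex} of a simplicial map $f:K\to K$ is a nonempty simplex $\sigma$ with $f(\sigma)=\sigma$. The complex $K$ has the \emph{fixed simplex property} if every simplicial self-map has a fixed simplex. The next two lemmas are well known (see~\cite{BB, Bar, Sch2}), and we include their short proofs.

\begin{lemma}[Fixed points and fixed simplices]
\label{lem:translate}
Let $K$ be a complex and let $X$ be a poset.
\begin{itemize}
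\item[(a)] The poset $\X(K)$ has the FPP if and only if $K$ has the fixed simplex property.
\item[(b)] If an order-preserving map $F:X\to X$ has no fixed point, then $\K(F)$ has no fixed simplex. In particular, if a simplicial map $g:K\to K$ has no fixed simplex, then neither does $\sd g$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The fixed points of $\X(f)$ are the fixed simplices of $f$, which gives one implication. For the other, let $F:\X(K)\to\X(K)$ be order-preserving, and choose a vertex $f(v)\in F(\{v\})$ for each vertex $v$. Then $f(\sigma)\subseteq F(\sigma)$ for every simplex $\sigma$, so $f$ is simplicial. If $f(\sigma)=\sigma$, then $\sigma\subseteq F(\sigma)\subseteq F^2(\sigma)\subseteq\ldots$, and this sequence stabilizes at a fixed point of $F$.

(b) An order-preserving bijection of a finite chain is the identity.
\end{proof}

\begin{lemma}[Lefschetz]
\label{lem:lefschetz}
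Let $K$ be connected and let $f:K\to K$ be a simplicial map without fixed simplices. Then the Lefschetz number of $f$ is zero. In particular, $f_*:H_n(K)\to H_n(K)$ is not nilpotent for some $n\ge1$.
\end{lemma}
\begin{proof}
The chain map $f_\#$ has zero diagonal in the basis of oriented simplices, so the Hopf trace formula gives the first claim. The trace on $H_0(K)$ is $1$. Hence some other trace is nonzero.
\end{proof}

A fixed point free order-preserving map can be verified in polynomial time, so deciding the FPP belongs to coNP. We say that the problem is coNP-complete \emph{for a class} of posets if a coNP-complete problem has a polynomial-time reduction to it whose outputs all lie in that class.

\section{Encoding graphs in a complex}
\label{sec:encoding}

Fix an integer $s\ge1$. Let $P$ be the tree with vertices $0,1,\ldots,6s$, whose edges are $\{0,3\}$ and $\{k,k+1\}$ for $1\le k<6s$. It consists of three paths of lengths $1$, $2$ and $6s-3$ which start at the vertex $3$. These lengths are distinct, so the identity is the only automorphism of $P$. For $1\le i\le s$ we single out the pairwise disjoint edges
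\[
e_{i,1}=\{6i-5,6i-4\},\qquad e_{i,2}=\{6i-3,6i-2\},\qquad e_{i,3}=\{6i-1,6i\}.
\]

\begin{definition}[Sites]
A \emph{site} in a complex $L$ is a tree $T$ in the $1$-skeleton of $L$, together with vertices $p_0,\ldots,p_{6s}$ of $T$ such that $d_L(p_k,p_l)\ge3$ for $k\ne l$. These vertices are the \emph{ports} of the site. A \emph{label} is a sequence $(G_1,\ldots,G_s)$ of graphs.
\end{definition}

Given a site and a label, we enlarge $T$ to a graph $\Gamma$ by adding new vertices, which we call \emph{hubs}. Each hub has a \emph{type}, which is an edge $\{k,l\}$ of $P$, and it is joined to the two ports $p_k$ and $p_l$. The hubs are as follows.
\begin{itemize}
\item For every $i$, every vertex $v$ of $G_i$ and every $m\in\{1,2,3\}$ there is a hub $(i,v,m)$ of type $e_{i,m}$.
\item Each of the remaining edges of $P$ is the type of exactly one hub.
\end{itemize}
In addition, we join $(i,v,1)$ to $(i,v,2)$ and to $(i,v,3)$, and we join $(i,u,2)$ to $(i,v,3)$ whenever $u$ and $v$ are adjacent in $G_i$. The graph $\Gamma$ has no other edges. It contains no triangle. Indeed, ports are not adjacent to each other, adjacent hubs have disjoint types, and a triangle of hubs would require a loop in some $G_i$.

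Next we triangulate the cone over $\Gamma$ so that its apex is not adjacent to $\Gamma$. The complex $C(\Gamma)$ has the vertices of $\Gamma$, a copy $\bar x$ of each vertex $x$ of $\Gamma$, a vertex $c_e$ for each edge $e$ of $\Gamma$, and an apex $\omega$. For each edge $e=\{x,y\}$ it has the five triangles
\[
\{c_e,x,y\},\quad \{c_e,y,\bar y\},\quad \{c_e,\bar y,\bar x\},\quad \{c_e,\bar x,x\},\quad \{\omega,\bar x,\bar y\},
\]
together with their faces. The first four triangulate the square $e\times[0,1]$. Hence $C(\Gamma)$ is a topological cone, and it is contractible. Every graph homomorphism $\Gamma\to\Gamma'$ extends in the evident way to a simplicial map $C(\Gamma)\to C(\Gamma')$.

Suppose now that $L$ is equipped with finitely many labeled sites whose trees are pairwise disjoint. The \emph{decorated complex} $\wL$ is obtained by gluing, for each site, the cone $C(\Gamma)$ to $L$ along $T$. If $L$ and the sites are fixed, then $\wL$ and its face poset can be computed from the labels in polynomial time.

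\begin{lemma}[Properties of the decorated complex]
\label{lem:decorated}
The following statements hold.
\begin{itemize}
\item[(a)] The complex $L$ is a deformation retract of $\wL$, and every simplicial $n$-cycle of $\wL$ with $n\ge2$ is supported in $L$.
\item[(b)] Every simplex of $\wL$ whose vertices lie in $L$ belongs to $L$. If a vertex $z\notin L$ is adjacent to two distinct nonadjacent vertices of $L$, then $z$ is a hub and these vertices are its two ports.
\item[(c)] If $L$ is flag and the trees of the sites are induced subgraphs of its $1$-skeleton, then $\wL$ is flag.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Both $T$ and $C(\Gamma)$ are contractible, so $T$ is a strong deformation retract of $C(\Gamma)$ and $H_2(C(\Gamma),T)=0$. Since $C(\Gamma)$ has dimension two, the pair has no nonzero relative cycles of dimension at least two. The part of a cycle of $\wL$ which lies on the simplices of $C(\Gamma)$ outside $T$ is such a relative cycle.

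(b) The only simplices of $C(\Gamma)$ with all vertices in $T$ are those of $T$. The apex has no neighbor in $L$, a vertex $\bar x$ has at most one, and the neighbors of $c_e$ in $L$ are endpoints of $e$.

(c) Every set of pairwise adjacent vertices lies in $L$ or in one of the cones. As the trees are induced, it suffices to show that $C(\Gamma)$ is flag. The neighbors of $\omega$ induce a copy of the triangle-free graph $\Gamma$, and the neighbors of $c_e$ induce a $4$-cycle. Thus every clique through one of these vertices is a simplex. The remaining vertices induce two copies of $\Gamma$ joined by a matching, and this graph has no triangle.
\end{proof}

The next two results relate self-maps of $\wL$ to homomorphisms between labels.

\begin{lemma}[Extending a map]
\label{lem:extend}
Let $h:L\to L$ be a simplicial map without fixed simplices. Suppose that for every site $S$ there is a site $S'\ne S$ such that $h$ maps the tree of $S$ isomorphically onto the tree of $S'$, respecting the numbering of the ports, and such that their labels admit homomorphisms $\alpha_i:G_i\to G_i'$ for all $i$. Then $\wL$ has a simplicial self-map without fixed simplices.
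\end{lemma}
\begin{proof}
Send the hub $(i,v,m)$ of $S$ to the hub $(i,\alpha_i(v),m)$ of $S'$, and send every other hub of $S$ to the hub of $S'$ of the same type. Together with $h$ this is a homomorphism $\Gamma\to\Gamma'$, and it extends to the cones. We obtain a simplicial extension of $h$ to $\wL$. It fixes no simplex of $L$, and it maps each cone into a cone disjoint from it.
\end{proof}

\begin{lemma}[Reading off homomorphisms]
\label{lem:read}
Let $f:\wL\to\wL$ be simplicial, and let $S$ be a site with ports $p_k$ and label $(G_1,\ldots,G_s)$. Suppose that the vertices $f(p_k)$ lie in $L$ and that $d_L(f(p_k),f(p_l))\ge3$ for $k\ne l$. Then there is a site $S'$, with ports $p'_k$ and label $(G_1',\ldots,G_s')$, such that $f(p_k)=p_k'$ for all $k$ and there are homomorphisms $G_i\to G_i'$ for all $i$.
\end{lemma}
\begin{proof}
Let $\{k,l\}$ be an edge of $P$ and let $z$ be a hub of $S$ of this type. The vertex $f(z)$ is equal or adjacent to each of $f(p_k)$ and $f(p_l)$. By the hypothesis and Lemma~\ref{lem:decorated}(b), it is a hub whose ports are $f(p_k)$ and $f(p_l)$. Since $P$ is connected and the trees are disjoint, all the vertices $f(p_k)$ are ports of a single site $S'$. Writing $f(p_k)=p'_{\theta(k)}$, we obtain an injective homomorphism $\theta:P\to P$. It is an automorphism, and therefore the identity. It follows that $f$ sends each hub of $S$ to a hub of $S'$ of the same type.

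Define $\alpha_i$ by $f(i,v,1)=(i,\alpha_i(v),1)$. For $m=2,3$, the only neighbor of this hub of type $e_{i,m}$ is $(i,\alpha_i(v),m)$. Thus $f(i,v,m)=(i,\alpha_i(v),m)$. If $u$ and $v$ are adjacent in $G_i$, then $(i,u,2)$ and $(i,v,3)$ are adjacent. Their images have different types, so they are distinct and adjacent. Hence $\alpha_i(u)$ and $\alpha_i(v)$ are adjacent in $G_i'$.
\end{proof}

\section{Spaces of height two}
\label{sec:height}

To apply Lemma~\ref{lem:read} we must know that a map without fixed simplices keeps the ports of some site apart. On a sphere this follows at once from the Lefschetz theorem.

\begin{theorem}[Height two]
\label{thm:height}
Deciding the FPP is coNP-complete for the face posets of two-dimensional flag complexes which are homotopy equivalent to $S^2$. In particular, it is coNP-complete for truncated lattices of height two.
\end{theorem}
\begin{proof}
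Let $L$ be an iterated barycentric subdivision of the boundary of the regular octahedron, and let $\tau:L\to L$ be the antipodal map. It is simplicial and has no fixed simplex. If the mesh of $L$ is small enough, then $L$ contains two vertices at distance $18$, and any shortest path $T$ between them is disjoint from $\tau(T)$. We fix such $L$ and $T$.

Put $s=1$ and take every third vertex of $T$, starting at an endpoint, as a port. This gives a site $S$ with seven ports, and $\tau$ carries it to a second site $S'$. Given a graph $G$, label $S$ by the disjoint union $G\sqcup K_3$ and label $S'$ by $K_3$. Barycentric subdivisions are flag and shortest paths are induced. By Lemma~\ref{lem:decorated}, the complex $\wL$ is therefore a two-dimensional flag complex homotopy equivalent to $S^2$. In view of Lemma~\ref{lem:translate}, it remains to show that $G$ is $3$-colorable if and only if $\wL$ has a self-map without fixed simplices.

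If $G$ is $3$-colorable, there are homomorphisms between $G\sqcup K_3$ and $K_3$ in both directions, and Lemma~\ref{lem:extend} applies to $\tau$.

Conversely, suppose that $f:\wL\to\wL$ has no fixed simplex. By Lemma~\ref{lem:lefschetz} it acts as $-1$ on $H_2(\wL)$. Let $z$ be the sum of the coherently oriented triangles of $L$. Since $\wL$ has no $3$-simplices, the equality $f_\#z=-z$ holds on the level of chains. Thus $f$ permutes the triangles of $L$. It restricts to a surjective simplicial self-map of $L$, which is an automorphism and preserves $d_L$. Now Lemma~\ref{lem:read} applies to $S$. The ports of $S$ are not fixed, so they are sent to those of $S'$. Consequently there is a homomorphism $G\sqcup K_3\to K_3$.
\end{proof}

A graph has the \emph{fixed clique property} if every map of its vertices which sends adjacent vertices to adjacent or equal vertices maps some nonempty clique onto itself. This is the fixed simplex property of the associated flag complex. Together with Rival's theorem we obtain the following.

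\begin{corollary}
For posets of height at most $h$, the FPP can be decided in polynomial time if $h\le1$, and deciding it is coNP-complete if $h\ge2$. Deciding the fixed clique property is coNP-complete for graphs which contain no $K_4$.
\end{corollary}

\section{Anchoring the homology}
\label{sec:anchors}

In a general complex, a map which is nontrivial on homology need not be injective on any given subcomplex. We now change the complex, within its homotopy type, so that the argument of the last section can be repeated.

Throughout this section $K$ is a connected complex of dimension $D$ and $g:K\to K$ is a simplicial map without fixed simplices. The powers of $g$ are eventually periodic, so we may choose $0\le a<b$ with $g^a=g^b$ and $b-a\ge2$. For $0\le j<b-1$ put $j^+=j+1$, and put $(b-1)^+=a$. Then
\begin{equation}
\label{eq:successor}
j^+\ne j\quad\mbox{and}\quad g\circ g^j=g^{j^+}\qquad\mbox{for } 0\le j<b.
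\end{equation}
Let $\beta=\sum_{n\ge1}\dim H_n(K)$, which is positive by Lemma~\ref{lem:lefschetz}, and set $s=b\beta$.

We first choose $\beta$ simplicial maps $\varphi:M\to K$, one for each element of a basis of the homology in positive degrees. For $n\ge2$ we use Thom's theorem~\cite{Tho} that every integral homology class of a finite complex has a nonzero multiple which is the image of the fundamental class of a closed oriented smooth manifold. Passing to components and using simplicial approximation, we find closed connected oriented triangulated $n$-manifolds $M$ and simplicial maps $\varphi:M\to K$ such that the classes $\varphi_*[M]$ form a basis of $H_n(K)$.

For $n=1$, choose closed edge paths whose classes form a basis of $H_1(K)$. For each such path $\gamma$, let $M$ be a \emph{rose}, by which we mean the union of $6s+1$ cycles $R_0,\ldots,R_{6s}$ of the same length $\ell$, any two of which meet exactly in a central vertex $o$. We call these cycles \emph{petals}. The map $\varphi$ sends the petal $R_k$ exactly $k+1$ times around $\gamma$, and is constant on its remaining edges. Here $\ell\ge5$ is chosen large enough for this to be possible, and it is the same for all roses.

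Next we choose the levels of subdivision. Realize $K$ in a Euclidean space and let $\mu_t$ be the mesh of $\sd^tK$. Pick $\delta>0$ so that every subset of $K$ of diameter less than $\delta$ lies in an open vertex star. We define integers $0=t_1\le t_2\le\ldots\le t_{D+1}$ recursively. Suppose that $t_1,\ldots,t_n$ have been chosen. Let $N_n\ge1$ be an upper bound for the number of vertices of $\sd^{t_m}M$, for all our complexes $M$ of dimension $m\le n$. Choose $t_{n+1}$ so large that
\begin{equation}
\label{eq:mesh}
18s\,(N_n+1)\,\mu_{t_{n+1}}<\delta,
\end{equation}
and so that $\sd^{t_{n+1}}M$ has two vertices at distance $18s$ for each $M$ of dimension $n+1$. Finally, put $N=N_D$, $t=t_{D+1}$ and $K^*=\sd^tK$.

\begin{definition}[Anchors]
For each of the maps $\varphi:M\to K$ and each $0\le j<b$, we take a separate copy $A$ of $\sd^{t_n}M$, where $n=\dim M$, and call it an \emph{anchor}. It comes with its subdivision $A^*=\sd^tM$ and with the simplicial map
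\[
\psi_A=\sd^t(g^j\circ\varphi):A^*\to K^*.
\]
The anchor which belongs to the same $\varphi$ and to the index $j^+$ is denoted by $A^+$.
\end{definition}

There are $s$ anchors. We connect each of them to $K^*$ in two steps, making the same choices for all anchors which belong to the same $\varphi$.

The first step is a \emph{tube} $Z_A$, which is a triangulation of $A\times[0,N]$. On $A\times[1,N]$ we use the usual staircase triangulations of the prisms $A^*\times[k,k+1]$. On $A\times[0,1]$ we start with a staircase triangulation for $A$. Each of its simplices is the join of a face at level $0$ and a face at level $1$. We subdivide level $1$ into $A^*$ and take the induced subdivision of these joins. Thus level $0$ is the anchor $A$, the levels $1,\ldots,N$ are copies of $A^*$, and there are no other vertices.

The second step attaches level $N$ to $K^*$ by the simplicial mapping cylinder of $\psi_A$. Given an order of the vertices of $A^*$, this cylinder consists of $K^*$ and the faces of the simplices
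\[
\{v_0,\ldots,v_i\}\cup\{\psi_A(v_i),\ldots,\psi_A(v_m)\},
\]
where $v_0<\ldots<v_m$ is a simplex of $A^*$ and $0\le i\le m$. It deformation retracts to $K^*$, as one sees by moving the vertices $v$ to $\psi_A(v)$ one at a time in decreasing order.

Let $L$ be the union of $K^*$ with all tubes and cylinders. It deformation retracts to $K^*$, so it is homotopy equivalent to $K$.

For each anchor define $\pi_A:Z_A\to A$ by sending a vertex $(x,k)$ to a vertex of the smallest simplex of $A$ which contains $x$. Every simplex of $Z_A$ lies over a simplex of $A$, so $\pi_A$ is a simplicial retraction. It is a homotopy inverse of the inclusion of $A$. An edge of $L$ with an endpoint in $Z_A$ at a level less than $N$ belongs to $Z_A$. For vertices $x,y\in Z_A$ at levels less than $N$ we therefore have
\begin{equation}
\label{eq:distance}
d_A(\pi_A(x),\pi_A(y))\ge3\quad\Rightarrow\quad d_L(x,y)\ge3.
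\end{equation}

We place one site in each anchor. If $\dim A\ge2$, its tree $T_A$ is a shortest path in $A$ between two vertices at distance $18s$, and every third vertex is a port. If $A$ is a rose, then $T_A$ is the union of one path of length two in each petal $R_k$, leading from $o$ to the port $p_k$. In both cases the ports are at mutual distance at least three in $A$, and by~(\ref{eq:distance}) also in $L$.

\begin{lemma}
\label{lem:shift}
There is a simplicial map $h:L\to L$ without fixed simplices which carries the site of each anchor $A$ isomorphically onto the site of $A^+\ne A$, respecting the numbering of the ports.
\end{lemma}
\begin{proof}
Let $h$ be $\sd^tg$ on $K^*$, and let it be the identification $Z_A\to Z_{A^+}$ on each tube. By~(\ref{eq:successor}) we have $\sd^tg\circ\psi_A=\psi_{A^+}$, so $h$ is simplicial on the cylinders. By Lemma~\ref{lem:translate}(b) it fixes no simplex of $K^*$. Any other simplex has a vertex in some tube $Z_A$, and its image has a vertex in $Z_{A^+}$. No simplex meets two tubes.
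\end{proof}

Now give the sites arbitrary labels and form the decorated complex $\wL$. We write $C_A$ for the cone attached along $T_A$, and we regard its vertices as lying at level $0$. There is a continuous retraction
\[
r:\wL\to K^*
\]
which is given by $(x,u)\mapsto\psi_A(x)$ on the tube $Z_A$, and by the simplicial map $v\mapsto\psi_A(v)$ on the corresponding cylinder. On $C_A$ it is a retraction onto $T_A$ followed by $\psi_A$. Since $K^*$ is a deformation retract of $\wL$, the map $r$ is a homotopy equivalence.

If $A$ is a manifold, let $[A]$ denote the image of its fundamental class in $H_*(\wL)$. If $A$ is a rose, let $[A]$ denote the class of its petal $R_0$. The map $\psi_A$ is homotopic to $g^j\circ\varphi$. Hence, for each $n\ge1$, the classes of the $n$-dimensional anchors span $H_n(\wL)$, and the petals of a rose $A$ satisfy
\begin{equation}
\label{eq:petals}
[R_k]=(k+1)[A].
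\end{equation}

\begin{lemma}[Small cycles lie near anchors]
\label{lem:small}
Let $1\le n\le D$, let $A$ be an anchor of dimension $n$, and let $f:\wL\to\wL$ be a simplicial map with $f_*[A]\ne0$. Then there is an anchor $B$ of dimension $n$ such that $f(A)\subseteq Z_B\cup C_B$, and all vertices of $f(A)$ lie at levels less than $N$.
\end{lemma}
\begin{proof}
The subcomplex $f(A)$ is connected, and its number of vertices is at most $N_n$ and at most $N$. Suppose that it meets $B\cup C_B$ for no anchor $B$ of dimension at most $n$. We estimate the diameter of $r(\sigma)$ for a simplex $\sigma$ of $f(A)$.

If $\sigma$ meets no anchor and no cone, then $r(\sigma)$ lies in a simplex of $K^*$. Otherwise $\sigma$ lies in $Z_B$ or in $C_B$ for an anchor $B$ of dimension $m>n$. The map $\psi_B$ sends each simplex of $B$ into a simplex of $\sd^{t_m}K$, and $T_B$ is a path with $18s$ edges. In all cases, then, $r(\sigma)$ has diameter at most $18s\mu_{t_{n+1}}$. Any two points of $f(A)$ are connected by a sequence of at most $N_n+1$ simplices in which consecutive ones intersect. By~(\ref{eq:mesh}), the set $r(f(A))$ lies in an open star of $K$. This gives $f_*[A]=0$, a contradiction.

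Hence $f(A)$ meets $B\cup C_B$ for some anchor $B$ of dimension at most $n$. The level changes by at most one along an edge, so $f(A)$ lies in $Z_B\cup C_B$ at levels less than $N$. This complex is homotopy equivalent to $B$ and carries a nonzero class of degree $n$. Therefore $\dim B=n$.
\end{proof}

We can now prove the substitute for the degree argument in Theorem~\ref{thm:height}.

\begin{proposition}[Rigidity]
\label{prop:rigid}
Let $f:\wL\to\wL$ be a simplicial map without fixed simplices. Then there are anchors $A$ and $B$ such that $f(A)$ lies in $Z_B$ at levels less than $N$, and $\pi_B\circ f:A\to B$ is an isomorphism.
\end{proposition}
\begin{proof}
Call an anchor $A$ \emph{persistent} if $f_*^k[A]\ne0$ for all $k\ge0$. By Lemma~\ref{lem:lefschetz} there is a persistent anchor, say of dimension $n$. Among the persistent anchors of dimension $n$, choose $A$ with the least number of $n$-simplices and, subject to this, with the least number of vertices. Let $B$ be given by Lemma~\ref{lem:small}.

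Assume first that $n\ge2$. Let $z_A$ and $z_B$ be the fundamental cycles. By Lemma~\ref{lem:decorated}(a), the cycle $f_\#z_A$ is supported in $Z_B$. Thus $(\pi_B)_\#f_\#z_A=d\,z_B$ for an integer $d$, and $f_*[A]=d\,[B]$. It follows that $d\ne0$ and that $B$ is persistent.

Every $n$-simplex of $B$ is then the image under $\pi_B\circ f$ of an $n$-simplex of $A$ which $f$ maps into $Z_B$. By the choice of $A$, the two anchors have equally many $n$-simplices, and all those of $A$ are used. Since $A$ is the union of its $n$-simplices, we obtain $f(A)\subseteq Z_B$, and $\pi_B\circ f$ is surjective on simplices. The second condition in the choice of $A$ shows that it is bijective on vertices. Hence it is an isomorphism.

Assume now that $n=1$, so that $A$ and $B$ are roses. We first show that $f(A)\subseteq Z_B$. Collapsing $T_B$ to a point turns $B$ into a rose $B/T_B$ with petals of length $\ell-2\ge3$. Let
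\[
q:Z_B\cup C_B\to B/T_B
\]
be the simplicial map which is induced by $\pi_B$ on $Z_B$ and sends $C_B$ to the center. It is a homotopy equivalence. The image under $f$ of a petal of $A$ is a closed walk $w$ with $\ell$ steps, some of which may be stationary. By~(\ref{eq:petals}) it is not null-homologous, and so neither is $q(w)$. Hence $q(w)$ contains a subwalk which leaves the center through one end of a petal and first returns to it through the other end.

The corresponding part of $w$ has at least $\ell-2$ steps. Each of these steps has an endpoint outside $C_B$, so this part lies in $Z_B$. Its ends $x$ and $y$ are sent by $\pi_B$ to a port of $B$ and to the center of $B$, respectively. The rest of $w$ joins $x$ and $y$ in at most two steps. Suppose that it passes through a vertex outside $L$. Then $x$ and $y$ belong to $T_B$, where $\pi_B$ is the identity. They are therefore a port and the center of $B$, which contradicts Lemma~\ref{lem:decorated}(b). Thus all vertices of $w$ lie in $Z_B$, and by the same lemma so does $w$.

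It follows that $\pi_B(w)$ is a closed walk with $\ell$ steps in $B$ which is not null-homologous. Such a walk goes exactly once around a petal. So $\pi_B\circ f$ maps the $k$-th petal of $A$ isomorphically onto a petal of $B$, say the one with index $\theta(k)$. By~(\ref{eq:petals}),
\[
(k+1)\,f_*[A]=\pm(\theta(k)+1)\,[B]\qquad\mbox{for } 0\le k\le 6s.
\]
Since $f_*[A]\ne0$, this yields $\theta(k)+1=(k+1)(\theta(0)+1)$. Taking $k=6s$ we see that $\theta(0)=0$, and then $\theta(k)=k$ for all $k$. The center of $A$ lies on all petals, so it is mapped to the center of $B$. Hence $\pi_B\circ f$ is an isomorphism in this case as well.
\end{proof}

\section{A dichotomy for weak homotopy types}
\label{sec:dichotomy}

It remains to choose the labels. Each site will hold the input graph in a position of its own, so that no site can be moved to another one unless the graph is $3$-colorable.

\begin{theorem}[Dichotomy]
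\label{thm:dichotomy}
Let $Y$ be a connected compact CW-complex. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] Every finite $T_0$ space which is weak homotopy equivalent to $Y$ has the FPP.
\item[(b)] From a graph $G$ one can compute in polynomial time the face poset of a complex $L_G$ homotopy equivalent to $Y$, in such a way that $\X(L_G)$ has the FPP if and only if $G$ is not $3$-colorable.
\end{itemize}
In the second case, deciding the FPP is coNP-complete for the truncated lattices which are weak homotopy equivalent to $Y$.
\end{theorem}
\begin{proof}
The two statements exclude each other, as $G=K_3$ shows. Suppose that (a) fails, and let $X$ be a finite $T_0$ space without the FPP which is weak homotopy equivalent to $Y$. The complex $K=\K(X)$ is homotopy equivalent to $Y$. By Lemma~\ref{lem:translate}(b) it has a simplicial self-map $g$ without fixed simplices. Construct $L$ from $K$ and $g$ as in Section~\ref{sec:anchors}, and number the anchors $A_1,\ldots,A_s$. None of this depends on $G$.

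Give the site of $A_i$ the label whose $i$-th entry is $G\sqcup K_3$ and whose other entries are $K_3$. Let $L_G=\wL$. This complex is homotopy equivalent to $Y$ by Lemma~\ref{lem:decorated}(a), and its face poset can be computed in polynomial time.

If $G$ is $3$-colorable, then there are homomorphisms between any two entries of the labels. By Lemmas~\ref{lem:shift} and~\ref{lem:extend}, the complex $L_G$ has a simplicial self-map without fixed simplices.

Conversely, let $f$ be such a map, and let $A=A_i$ and $B$ be as in Proposition~\ref{prop:rigid}. The isomorphism $\pi_B\circ f$ sends the ports of $A$ to vertices at mutual distance at least three in $B$. By~(\ref{eq:distance}), their images under $f$ are at mutual distance at least three in $L$. Lemma~\ref{lem:read} shows that $f$ sends the ports of $A_i$ to the equally numbered ports of some anchor $A_j$, and that there are homomorphisms between the corresponding entries of the two labels. Since $f$ fixes no vertex, we have $j\ne i$. The $i$-th entries then give a homomorphism $G\sqcup K_3\to K_3$. An application of Lemma~\ref{lem:translate}(a) completes the proof.
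\end{proof}

\begin{example}
Alternative (a) holds whenever every self-map of $Y$ has nonzero Lefschetz number, by Lemmas~\ref{lem:translate}(b) and~\ref{lem:lefschetz}. This includes the rationally acyclic complexes and the complex projective spaces of even complex dimension. Alternative (b) holds whenever $Y$ is homotopy equivalent to a complex with a simplicial self-map without fixed points. This includes all spheres of positive dimension, all tori and all closed orientable surfaces.
\end{example}

We end with a consequence which does not mention algorithms. For finite spaces in place of truncated lattices it is the main theorem of~\cite{Bar}.

\begin{corollary}
Every connected compact CW-complex $Y$ is homotopy equivalent to a simplicial complex with the fixed simplex property. In particular, it is weak homotopy equivalent to a truncated lattice with the FPP.
\end{corollary}
\begin{proof}
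In case (a) of Theorem~\ref{thm:dichotomy}, any complex homotopy equivalent to $Y$ will do, by Lemma~\ref{lem:translate}(a). In case (b), take $L_G$ with $G=K_4$.
\end{proof}

\end{document}
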